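# Flat Landau levels from strain alone in continuum honeycomb media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a honeycomb operator $-\nabla\cdot a\nabla+V$ under a slow deformation whose strain does not tend to zero. We determine its local density of states near the Dirac energy, give a necessary and sufficient condition for Landau quantization, and prove that the levels are separated by gaps and have the magnetic degeneracy. We then construct a deformation for which every Landau level is flat to all orders in the small parameter. For this deformation, Landau dynamics holds on all polynomial time scales.

## 1. Introduction

A slow deformation of a honeycomb medium moves its Dirac points and so imitates a magnetic field. In graphene [11] and in photonics [10, 2], the aim is to produce Landau levels: flat, highly degenerate, and separated by gaps. For the deformation $y\mapsto y+(0,\beta(\varepsilon y_1)^2)$, the effective Dirac equation predicts levels $E_D\pm\varepsilon\omega_0\sqrt n$.

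Whether the wave operator itself has flat levels is a different question. In simulations and experiments the levels disperse or split [10, 2, 14]. Guglielmon, Rechtsman and Weinstein [10], who derived the continuum effective equation formally, found numerically that a cubic correction reduces the dispersion.

**Previous rigorous results.**

- Zhang, Miao and Zhu [20] justify the Dirac equation for wave packets, for strains of size $O(\varepsilon)$ and times $O(\varepsilon^{-1})$. Their hypotheses exclude the Landau deformation, whose levels they discuss formally.
- Meng [17] constructs approximate eigenfunctions for a broad class of continuum two-scale operators. In the Landau–Dirac case the error is $O(\varepsilon^{3/2})$ in our scaling. Approximate eigenfunctions do not exclude other spectrum.
- For tight-binding models, Bal, Cazeaux, Massatt and Quinn [3] obtain high-order wave-packet approximations, and Li and Weinstein [12] obtain localized states with nearly flat spectrum.
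- For a true magnetic field, Cornean, Helffer and Purice [5] prove that gaps open near a Dirac crossing.

To my knowledge, neither the gaps, nor the degeneracy, nor the possibility of flat levels has been established for a strained continuum medium.

**New results.** We work on samples of size $\varepsilon^{-2}$, which carry on the order of $\varepsilon^{-2}$ flux quanta.

1. Theorem 1 identifies the local density of states of the true operator and says exactly when it consists of Landau levels.
2. Theorem 2, the main result, gives a deformation for which **all** Landau levels have width $O(\varepsilon^\infty)$.
3. Theorem 3 flattens the zeroth level for two-dimensional strains with nonuniform field.

A deformation has only two components, while each level imposes its own condition. We gain the missing freedom from small corrugations, slightly shorter than the magnetic length. Their first-order effect is negligible, and their second-order effects move the levels independently.

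Our hypotheses are stronger than those of [20]: we need a scalar coefficient and conditions (H2) and (H3) below. We make no claim about boundary states, or about exact flatness at fixed $\varepsilon$.

## 2. Setting and results

### 2.1 The medium

Let $\Lambda$ be an equilateral triangular lattice of covolume 1, let $\mathbb T=\mathbb R^2/\Lambda$, and let $K_0$ be a vertex of the Brillouin zone. Let $a>0$ and $V$ be smooth, real, $\Lambda$-periodic, even, and invariant under rotation by $2\pi/3$. Put $D=-i\nabla$ and $\mathcal Cf(y)=\overline{f(-y)}$. For a positive symmetric matrix $G$ define
$$L(G,k)=(D+k)\cdot aG(D+k)+V\quad\text{on }L^2(\mathbb T).$$
We assume:

**(H1) Dirac point** [7]. The kernel of $L(I,K_0)-E_D$ has an orthonormal basis $\Phi,\mathcal C\Phi$, where $e^{iK_0\cdot y}\Phi$ has rotation eigenvalue $e^{2\pi i/3}$. The compression of $\kappa\cdot\partial_kL$ to this kernel has eigenvalues $\pm v_F|\kappa|$, with $v_F>0$.

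**(H2) Semimetal.** $E_D\in\sigma(L(I,k))$ only for $k\in\pm K_0+\Lambda^*$.

**(H3) Strain moves the Dirac point.** $\langle\mathcal C\Phi,\partial_GL(I,K_0)[\dot G]\Phi\rangle\ne0$ for some $\dot G$.

Condition (H3) says that the pseudo-magnetic coupling constant of [20] is nonzero. Section 8 shows that the three conditions can hold together.

**Lemma 1.** For $G$ near $I$ there are smooth $K(G)$ and $E(G)$, with $K(I)=K_0$ and $E(I)=E_D$, such that $\ker(L(G,K)-E)$ has a smooth $\mathcal C$-invariant orthonormal basis $\Phi_1,\Phi_2$. Let $P$ be the projection onto this kernel. The matrices $M_j=P\partial_{k_j}LP$ are real symmetric, $\det(\kappa\cdot M)<0$ for $\kappa\neq0$, and
$$P\,\partial_GL[\dot G]\,P=dE[\dot G]-dK[\dot G]\cdot M,\tag{2.1}$$
$$\operatorname{dist}(E,\sigma(L(G,k)))\ge c\,d_k,\qquad d_k:=\operatorname{dist}(k,\pm K+\Lambda^*).\tag{2.2}$$
At $G=I$, for some $c_E>0$ and $\mu\in\mathbb C\setminus\{0\}$,
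$$dE[\dot G]=c_E\operatorname{tr}\dot G,\qquad d(K_1+iK_2)[\dot G]=\mu\big(\tfrac12(\dot G_{11}-\dot G_{22})-i\dot G_{12}\big).\tag{2.3}$$

*Proof.* The persistence argument follows [7]. Since $L$ commutes with $\mathcal C$, its two-dimensional spectral subspace near $E_D$ has a smooth frame in which $L$ is real symmetric. The traceless part lies in a two-dimensional space, and its $k$-derivative is invertible by (H1). The implicit function theorem gives $K(G)$.

The determinant condition persists. It gives (2.2) near $K$, and near $-K$ by complex conjugation. Elsewhere (2.2) follows from (H2) and compactness. Differentiating the eigenvalue equation gives (2.1).

Rotation symmetry makes $dE$ invariant and $dK$ equivariant, which forces the form (2.3). Then (2.1) gives $2c_E=\int a|(D+K_0)\Phi|^2>0$, and (H3) gives $\mu\neq0$. ∎

A quarter turn of the axes multiplies $\mu$ by $\pm i$ and preserves the set of lattice directions. We therefore choose axes such that $\operatorname{Re}\mu\ne0$ and $(0,\ell)\in\Lambda$ for some $\ell>0$.

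### 2.2 Deformations

Let $\Omega\subset\mathbb R^2$ be open and let $u:\Omega\to\mathbb R^2$ be smooth. We always assume that $|\nabla u|$ is below a small constant depending only on the medium. Deform the medium by
$$y\mapsto y+\varepsilon^{-2}u(Y),\qquad Y=\varepsilon^2y .$$
The Landau deformation is $u=(0,\beta Y_1^2)$. As in [20], the deformed operator is unitarily equivalent to
$$\mathrm H=(D-ig)\cdot a(y)G(\varepsilon^2y)(D+ig)+V(y),$$
where $F=I+\nabla u$, $G=(F^TF)^{-1}$, and $g=\frac12\nabla_y\log\det F(\varepsilon^2y)$.

A *realization* is any self-adjoint operator $H$ on $L^2(\mathcal O)$, with $\mathcal O\supset\varepsilon^{-2}\Omega$ open, that agrees with $\mathrm H$ on $C_c^\infty(\varepsilon^{-2}\Omega)$. The exterior medium and the boundary conditions are arbitrary. All our estimates are uniform in the realization.

For a bounded Borel set $J$, the *local density of states* is the diagonal of the kernel of the spectral projection:
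$$\rho(y,J)=\|1_J(H)\delta_y\|^2 .$$

Write $K(Y)$, $E(Y)$, $M(Y)$ for the data of Lemma 1 at $G(Y)$. The pseudo-magnetic field is $B=\partial_1K_2-\partial_2K_1$. The local Dirac operator is
$$\mathcal D_Y=M_1\pi_1+M_2\pi_2+\nabla E(Y)\cdot Z,\qquad \pi_j=D_{Z_j}-Z\cdot\nabla K_j(Y),$$
on $L^2(\mathbb R^2_Z;\mathbb C^2)$. It is elliptic, and essentially self-adjoint on $C_c^\infty$ by finite propagation speed [4]. Set
$$\nu_{Y,y}(J)=\|1_J(\mathcal D_Y)(\delta_0\,\mathbf p)\|^2,\qquad \mathbf p=(\overline{\Phi_1(y)},\overline{\Phi_2(y)}).$$
Finally, let $s_n=\operatorname{sgn}(n)\sqrt{|n|}$ and $\omega=v(G)\sqrt{2|B|}$. Here $v$ is a smooth positive function with $v(I)=v_F$, defined in Lemma 2.

### 2.3 Results

**Theorem 1 (Landau quantization).** Let $u=u_0$ be independent of $\varepsilon$.

(a) Suppose $\varepsilon\to0$, $Y_\varepsilon=\varepsilon^2y_\varepsilon\to Y\in\Omega$, and $y_\varepsilon\to y$ in $\mathbb T$. Then the measures $J\mapsto\varepsilon^{-2}\rho(y_\varepsilon,E(Y_\varepsilon)+\varepsilon J)$ converge vaguely to $2\nu_{Y,y}$.

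(b) If $B(Y)\neq0$ and $\nabla E(Y)=0$, then
$$2\nu_{Y,y}=\frac{|B(Y)|}{\pi}\sum_{n\in\mathbb Z}m_n(Y,y)\,\delta_{s_n\omega(Y)},$$
where $m_n\ge0$ is continuous and $\int_{\mathbb T}m_n\,dy=1$. At all other points $Y$, the measure $\nu_{Y,y}$ has no atoms.

(c) Fix $C,\gamma>0$ and let $J_Y=\{z:|z|\le C,\ |z-s_n\omega(Y)|\ge\gamma\text{ for all }n\}$. Then
$$\rho(y,E(Y)+\varepsilon J_Y)=O(\varepsilon^\infty),$$
uniformly for $Y=\varepsilon^2y$ in compact subsets of $\{B\ne0,\ \nabla E=0\}$.

**Theorem 2 (all levels flat).** Let $\beta\neq0$ and $\omega_0=2v_F|\beta\operatorname{Re}\mu|^{1/2}$. There are $r>0$, smooth deformations $u_0(Y_1)$ and $u_\varepsilon(Y_1)$ of the plane, and real numbers $\lambda_n(\varepsilon)$, such that for every $\gamma>0$ and $n\in\mathbb Z$
$$u_0=(0,\beta Y_1^2)+O(Y_1^3),\qquad \|u_\varepsilon'-u_0'\|_\infty=O(\varepsilon^{3/2-\gamma}),$$
$$\lambda_n=E_D+\varepsilon s_n\omega_0+O(\varepsilon^{2-\gamma}),$$
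and the following holds. Let $H$ be a realization for $u_\varepsilon$ on $\Omega=\{|Y_1|<r\}$, and compute $B$, $m_n$, $\mathcal D_Y$ from $u_0$. Fix any $C>0$ and $N\ge2$, and put
$$\mathcal W=[E_D-C\varepsilon,E_D+C\varepsilon],\qquad I_n=[\lambda_n-\varepsilon^N,\lambda_n+\varepsilon^N].$$

(a) *Flatness and degeneracy.* For each $n$, locally uniformly in $Y=\varepsilon^2y\in\Omega$,
$$\rho\Big(y,\mathcal W\setminus\bigcup_jI_j\Big)=O(\varepsilon^\infty),\qquad \rho(y,I_n)=\varepsilon^2\Big(\frac{|B(Y)|}{\pi}m_n(Y,y)+o(1)\Big).$$

(b) *Flat Bloch bands.* Let $H(q)$ be the fibre of the whole-plane operator on functions with $\psi(y+(0,\ell))=e^{iq\ell}\psi(y)$. There is a nontrivial interval $\mathcal I$, independent of $\varepsilon,C,N$, with the following property. For each $n$, all small $\varepsilon$ and all $q\in\mathcal I$,
$$\sigma(H(q))\cap\mathcal W\subset\bigcup_jI_j,\qquad \sigma(H(q))\cap I_n\neq\emptyset .$$

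(c) *Dynamics.* Let $\Pi_n$ be the eigenprojections of $\mathcal D_0$, and let $\chi\in C_c^\infty(\Omega)$ equal 1 near 0. For $\alpha\in L^2(\mathbb R^2;\mathbb C^2)$ put $\mathcal E\alpha=\varepsilon\chi(\varepsilon^2y)e^{iK_0\cdot y}\sum_j\alpha_j(\varepsilon y)\Phi_j(y)$. Then, as $\varepsilon\to0$,
$$\sup_{|t|\le\varepsilon^{-N}}\Big\|e^{-itH}\mathcal E\alpha-\mathcal E\sum_ne^{-it\lambda_n}\Pi_n\alpha\Big\|\to0 .$$
If $H\ge0$ and $E_D>0$, the same holds for the wave group, with $\sqrt H$ and $\sqrt{\lambda_n}$ in place of $H$ and $\lambda_n$ (the phase being arbitrary when $\lambda_n<0$).

By (a), each interval $I_n$ holds $(\pi\varepsilon^2)^{-1}(\int_{\mathcal K}|B|+o(1))$ states in the region $\varepsilon^{-2}\mathcal K$, for compact $\mathcal K\subset\Omega$. This is one state per flux quantum per valley. A field bounded away from zero cannot fill the whole plane, because $B$ is the curl of the bounded field $K$.

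**Theorem 3 (two-dimensional strains).** Suppose $u_0$ has $E\equiv E_*$ and $B\neq0$ on $\Omega$. Let $\mathcal K\subset\Omega$ be compact and $0<C<\min_{\mathcal K}\omega$. There are deformations $u_\varepsilon=u_0+O_{C^1}(\varepsilon^2)$ such that, for every $N\geq2$ and uniformly for $\varepsilon^2y\in\mathcal K$,
$$\rho\big(y,\{\varepsilon^N<|\lambda-E_*|\le C\varepsilon\}\big)=O(\varepsilon^\infty),$$
$$\rho\big(y,\{|\lambda-E_*|\le\varepsilon^N\}\big)=\varepsilon^2\big(|B|m_0/\pi+o(1)\big).$$
For bounded $\Omega$ and small $\beta\neq0$, there is such a $u_0$ of triaxial form $\beta(2Y_1Y_2,\,Y_1^2-Y_2^2)+O(\beta^2)$.

## 3. The model operator

The guiding-centre operators $\Gamma_j=D_{Z_j}-\partial_jK\cdot Z$ commute with $\pi_1$ and $\pi_2$. A quadratic gauge transformation gives
$$\pi=(D_1,\,D_2-BZ_1),\qquad \Gamma=(D_1-BZ_2,\,D_2).$$
Suppose $B\ne0$ and $\nabla E=0$. Fourier transform $Z_2$ to $\eta$ and put $x=Z_1-\eta/B$. Then
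$$\mathcal D=M_1D_x-BM_2x,\qquad \Gamma_1=BD_\eta,\qquad \Gamma_2=\eta .\tag{3.1}$$
As an operator in $x$, $\mathcal D$ is globally elliptic in the sense of [18]. Its resolvent is therefore compact, preserves the Schwartz space, and depends smoothly on parameters there.

The standard example is $\mathcal D_{\rm st}=\sigma_1D_x+\sigma_3x$. Let $\mathfrak a=D_x-ix$, and choose Hermite functions with $\mathfrak ah_j=\sqrt{2j}\,h_{j-1}$. In a basis where $\sigma_2=\operatorname{diag}(1,-1)$ and $\sigma_1$ keeps its form,
$$\mathcal D_{\rm st}=\begin{pmatrix}0&\mathfrak a^*\\ \mathfrak a&0\end{pmatrix}.$$
Its eigenvalues $\sqrt2s_n$ are simple. The eigenfunctions are $(h_0,0)$ for $n=0$, and $2^{-1/2}(h_{|n|},\operatorname{sgn}(n)h_{|n|-1})$ otherwise.

The next lemma is a form of the Lorentz-boost argument of [15].

**Lemma 2.** There are $b>0$, a real invertible matrix $T$, and scalar unitary operators $\mathcal V_z$ ($z\in\mathbb R$) preserving $\mathcal S(\mathbb R)$, such that $\mathcal T_z=b^{1/4}\mathcal V_zT$ satisfies
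$$\mathcal D-z=\mathcal T_z^*\big(\mathcal D_{\rm st}-\sqrt2\,z/\omega\big)\mathcal T_z,\qquad \sqrt b\,M_1=\mathcal T_z^*\sigma_1\mathcal T_z.\tag{3.2}$$
Here $\omega=v(G)\sqrt{2|B|}$, with $v$ smooth and $v(I)=v_F$. Thus $\mathcal D$, acting in $x$, has simple eigenvalues $s_n\omega$. Its unit eigenfunctions $e_n$ satisfy $\|\mathcal T_{s_n\omega}e_n\|^2=\omega/\sqrt2$.

*Proof.* Since $\det M_1<0$, a real congruence takes $M_1$ to $\sigma_1$. In this frame the diagonal entries of $-BM_2$ have opposite signs, because $\det(\kappa\cdot M)<0$. Congruences by $\operatorname{diag}(t,1/t)$ and by $\sigma_1$ preserve $\sigma_1$. So we can arrange, smoothly in the parameters,
$$M_1=T^T\sigma_1T,\quad -BM_2=T^T(b'\sigma_1+b\sigma_3)T,\quad I=T^T(c_0+c_1\sigma_1+c_3\sigma_3)T,$$
with $b,c_0>0$. Then
$$\mathcal D-z=T^T\big[\sigma_1(D_x+b'x-zc_1)+\sigma_3(bx-zc_3)-zc_0\big]T.$$
A gauge change and the substitution $x'=\sqrt b\,(x-zc_3/b)$ give (3.2), with $\omega=\sqrt{2b}/c_0$. Both $b/|B|$ and $c_0$ depend only on $G$, and at $G=I$ they equal $1$ and $1/v_F$. For the norm identity, differentiate (3.2) in $z$ at $s_n\omega$ and take the expectation in $e_n$. ∎

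Let $\Pi_n$ be the eigenprojection of $\mathcal D$ at $s_n\omega$, and let $S_n$ be the reduced resolvent. Each $M_j$ is a multiple of a commutator $[\mathcal D,\pi_i]$, so
$$\Pi_nM_j\Pi_n=0.\tag{3.3}$$

**Proof of Theorem 1(b).** In the representation (3.1), $\delta_0$ becomes $(2\pi)^{-1/2}\delta(x+\eta/B)$. Hence $\|\Pi_n\delta_0\mathbf p\|^2=\frac{|B|}{2\pi}m_n$, where
$$m_n(Y,y)=\int\Big|\sum_je_{n,j}(x)\Phi_j(y)\Big|^2dx .$$
If $\partial_jE\neq0$, conjugation by $e^{it\Gamma_j}$ shifts $\mathcal D_Y$ by $t\,\partial_jE$. One eigenvalue would then produce uncountably many, which is impossible. If $\nabla E=0$ and $B=0$, then $\mathcal D_Y$ is gauge equivalent to $M\cdot D_Z$, which has no eigenvalues. ∎

## 4. Two-scale calculus

### 4.1 Admissible corrections

Put $\tau=\sqrt\varepsilon$ and $Q=\log^2(1/\varepsilon)$. Every power of $Q$ is $O(\varepsilon^{-\gamma})$ for all $\gamma>0$, while $e^{-cQ}=O(\varepsilon^\infty)$. In formal calculations we treat $Q$ as an independent large parameter.

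A family of functions or operators depending on $(Y,\theta,Q)$ is *tempered* if:

- it is a trigonometric polynomial in $\theta$ of fixed degree;
- it is smooth in $Y$, and each $Y$-derivative is bounded in each seminorm by a power of $Q$, locally uniformly in $Y$.

It is *negligible* if it is $O(e^{-cQ})$ in each seminorm, locally uniformly in $Y$.

A deformation is *admissible* if, for a fixed real smooth phase $\varphi$ and real tempered $v_j$,
$$\nabla u=\nabla u_0+\sum_{j=3}^{j_*}\tau^jv_j\big(Y,Q\varphi(Y)/\varepsilon,Q\big).$$
From now on $u$ is admissible, and $K,E,B,P,\mathcal D$ are computed from $u_0$. We prove Theorem 1 in this generality.

### 4.2 Lifting two-scale functions

Let $\mathcal X^s=\mathcal S(\mathbb R_Z^2;H^s(\mathbb T))$. The symbol $|w|$ denotes a continuous seminorm on such a space. It may change from line to line and depend on the order of an expansion, but not on $\varepsilon$. All operators below have finite order on the scale $\mathcal X^s$.

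Fix $y_0$ with $Y=\varepsilon^2y_0$ in a compact subset of $\Omega$. Let $\chi$ be a cutoff with small support, equal to 1 near 0. For bounded $k$ define
$$(\mathcal E_kw)(y)=\varepsilon\,\chi(\varepsilon^2(y-y_0))\,e^{ik\cdot(y-y_0)}\,w(\varepsilon(y-y_0),y).$$
Then
$$\|\mathcal E_kw\|_{H^s}\le|w|.\tag{4.1}$$
To see this, work on a unit ball about a lattice point $y'$, cut $w$ off in $Z$ near $\varepsilon(y'-y_0)$, and expand in a Fourier series in $Z$. This defines $\mathcal E_kw$ also for $s<0$. It bounds the norm on the ball by $\varepsilon\langle\varepsilon(y'-y_0)\rangle^{-2}|w|$. Summing the squares gives (4.1).

Now make the following substitutions in $\mathrm H$:

- replace $D$ by $D_y+k+\varepsilon D_Z$;
- replace the slow variable by $Y+\varepsilon Z$;
- replace the oscillating phase by $\theta+Q(\varphi(Y+\varepsilon Z)-\varphi(Y))/\varepsilon$.

Taylor expansion gives a formal series in $\tau$ with tempered symmetric coefficients:
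$$\mathcal L=L+\varepsilon\mathcal L_{\rm lin}+\mathcal L',\qquad \mathcal L_{\rm lin}=\partial_kL\cdot D_Z+Z\cdot\partial_YL,\qquad \mathcal L'=O(\tau^3).$$
Let $\mathcal L^{(N)}$ be its truncation after $\tau^N$, evaluated at $\theta=Q\varphi(Y)/\varepsilon$. The Taylor remainders grow polynomially in $Z$, and derivatives of $\chi$ are supported in $|Z|\ge c/\varepsilon$. Therefore
$$\|\mathrm H\mathcal E_kw-\mathcal E_k\mathcal L^{(N)}w\|_{H^{s-2}}\le\tau^N|w|.\tag{4.2}$$

For the rest of this section $k=K(Y)$. By (2.1), $P\mathcal L_{\rm lin}P=\mathcal D_Y$.

We also record the response to a change of strain. Suppose $\nabla u$ is changed by a real sum of terms $\tau^m\dot F(Y)e^{ilQ\varphi/\varepsilon}$, with $m\ge3$. Then $\mathcal L$ changes by $O(\tau^m)$, and each term contributes
$$\tau^mW[\dot F]\,e^{il(\theta+Q\nabla\varphi\cdot Z)}+O(\tau^{m+2}),\qquad W[\dot F]:=dE[\dot F]-dK[\dot F]\cdot M,\tag{4.3}$$
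to $P\mathcal LP$. Here $dE$ and $dK$ are the complexified derivatives with respect to $\nabla u$, taken at $\nabla u_0(Y)$. The change in $g$ is $O(\tau^{m+2})$ and is part of the remainder.

### 4.3 Reduction to one level

**Lemma 3.** Suppose $P^2=P$, $A_0P=PA_0=SP=PS=0$, and $A_0S=SA_0=1-P$. Let $A=O(\tau)$ be a formal series. Then there is $U=1+O(A)$ such that $U^{-1}(A_0+A)U$ commutes with $P$. Both $U$ and $U^{-1}(A_0+A)U-A_0$ are universal noncommutative series in $A,P,S$. The $P$-block is $PAP-PASAP+O(A^3)$.

*Proof.* Suppose the terms of degree less than $j$ in $A$ commute with $P$, and let $A_j$ be the term of degree $j$. Conjugate by $1+X$, where $X=PA_jS-SA_jP$. Since
$$[A_0,X]=-(1-P)A_jP-PA_j(1-P),$$
this removes the off-diagonal part of $A_j$. The step $j=1$ produces the quadratic term $P([A,X]-X[A_0,X])P=-PASAP$. ∎

Apply the lemma with $A_0=L-E$ and its reduced resolvent $S$. The $P$-block of $\mathcal L-E$ becomes $\varepsilon\mathcal D_Y+P\mathcal L'P+O(\tau^4)$.

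Now assume that $E$ is constant and $B\ne0$ on an open set. Divide this block by $\varepsilon$ and apply the lemma inside it, with $A_0=\mathcal D-s_n\omega$ and $\Pi=\Pi_n$. We obtain a series $U=1+O(\tau)$ with tempered coefficients such that $U^{-1}\mathcal LU$ commutes with $P$ and $\Pi$.

Let $\lambda$ be a real polynomial in $\tau$ whose coefficients are tempered and depend only on $Q$. Define the *defect* of level $n$ by
$$\Delta_n=\Pi\,U^{-1}(\mathcal L-\lambda)U\,\Pi,\qquad\text{so that}\quad(\mathcal L-\lambda)U\Pi=U\Delta_n .$$
Extend $S_n$ by zero on $\ker P$. Lemma 3 gives
$$\Delta_n=(E+\varepsilon s_n\omega-\lambda)\Pi+\Pi\mathcal L'\Pi-\varepsilon^{-1}\Pi\mathcal L'S_n\mathcal L'\Pi+\mathcal R.\tag{4.4}$$

Here $\mathcal R=O(\tau^4)$, and *if $\mathcal L'$ changes by $O(\tau^j)$ with $j\ge3$, then $\mathcal R$ changes by $O(\tau^{j+2})$*. Indeed, the remainder in the first reduction is at least quadratic in $\mathcal L-L=O(\tau^2)$. The remainder in the second is $\tau^2$ times terms at least cubic in a perturbation of size $O(\tau)$, and that perturbation changes by $O(\tau^{j-2})$.

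### 4.4 The first obstruction is a scalar

The defect acts on the infinite-dimensional space $\operatorname{Ran}\Pi\cong\mathcal S(\mathbb R_\eta)$. The next lemma reduces it to one real function at each order. Part (a) is analogous to a step in Ma and Marinescu's criterion for Toeplitz operators [16].

**Lemma 4.** (a) Suppose the $v_j$ do not depend on $\theta$, and $\Delta_n=O(\tau^m)$ on an open set. Then its $\tau^m$ coefficient there is $t(Y)\Pi$, with $t$ smooth and real.

(b) Suppose $u$ and $\varphi$ depend only on $Y_1$, and $\varphi'>0$. Then $\Delta_n$ is multiplication by a real series $d_n(Y_1,\theta,\eta)$. Let $\bar d_n$ be its mean over $\theta$. Every coefficient of $d_n-\bar d_n$ is a negligible operator. If $\bar d_n=O(\tau^m)$ on an open interval, then its $\tau^m$ coefficient is tempered and independent of $\eta$.

*Proof.* Put $\nabla_j=\varepsilon\partial_{Y_j}+Q\,\partial_j\varphi\,\partial_\theta$. On the slow variable and on the oscillating phase, $\nabla_j$ acts exactly as $\partial_{Z_j}$ does. Also $\varepsilon\partial_{k_i}\mathcal L=-i[Z_i,\mathcal L]$. Since $k=K(Y)$, we get
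$$\nabla_j\mathcal L=i[\Gamma_j,\mathcal L].$$
Conjugate by $U$, compress by $\Pi$, and use $\Pi(\partial_j\Pi)\Pi=0$. This gives
$$\Pi(\nabla_j\Delta_n)\Pi=i[\Pi\widetilde\Gamma_j\Pi,\Delta_n],\qquad \widetilde\Gamma_j=U^{-1}\Gamma_jU+iU^{-1}\nabla_jU=\Gamma_j+O(\tau).\tag{4.5}$$

(a) The left side of (4.5) is $O(\tau^{m+2})$. So the leading coefficient commutes with $\eta$ and with $D_\eta$. An operator on $\mathcal S(\mathbb R)$ commuting with $\eta$ preserves vanishing at each point, and hence is a multiplication operator. If it also commutes with $D_\eta$, it is constant. The constant is real because $\langle U\alpha,(\mathcal L-\lambda)U\alpha\rangle$ is real for $\alpha\in\operatorname{Ran}\Pi$.

(b) Now $\mathcal L$, $U$ and $\Pi$ commute with $\eta=D_{Z_2}$, so $\Delta_n$ is a multiplication operator. Since $(\mathcal L-\lambda)U\alpha=d_nU\alpha$, symmetry shows that $d_n$ is real.

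The operator $\widetilde\Gamma_1-\Gamma_1$ also commutes with $\eta$, because $[\Gamma_1,\eta]$ is a scalar. So (4.5) reads $\nabla_1d_n=B\,\partial_\eta d_n$. Averaging over $\theta$ gives
$$\varepsilon\,\partial_{Y_1}\bar d_n=B\,\partial_\eta\bar d_n,$$
which proves the last assertion.

It remains to treat the oscillating part. Each coefficient of $\Delta_n$ is a finite sum of products $\Pi A_1\cdots A_q\Pi$. The factors are of three kinds:

- the operators $P,S,\Pi,S_n$;
- differential operators with coefficients polynomial in $Z_1=x+\eta/B$;
- exponentials $e^{il_j(\theta+Q\varphi'Z_1)}$.

Suppose $l=\sum l_j\neq0$. For fixed $\eta$ the product has rank at most one. Its trace is $e^{il(\theta+Q\varphi'\eta/B)}$ times a polynomial in $\eta$.

Conjugate every factor by the translation $x\mapsto x+h$. The trace does not change, and the exponentials contribute a factor $e^{ilQ\varphi'h}$. All other factors extend holomorphically to a fixed complex disc $|h|\le h_0$, with tempered bounds. For $\Pi$ and $S_n$ this is analytic perturbation theory for $\mathcal D-hBM_2$. The trace identity therefore holds for complex $h$. Taking $h=ih_0\operatorname{sgn}l$ shows that the coefficients of the polynomial are $O(e^{-cQ})$. ∎

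## 5. From formal series to the true operator

Fix $C_0>0$. Put $\mathsf P=1_{[E-C_0\varepsilon,E+C_0\varepsilon]}(H)$, where $E=E(Y)$, and put $\mathcal F_k=\mathsf P\mathcal E_k$.

The coefficients of $\mathrm H$ have uniformly bounded $y$-derivatives. By interior elliptic regularity, $\mathsf P$ is uniformly bounded from $L^2$ to every $H^s$ on a neighbourhood of the support of our cutoff. By duality, (4.1) and (4.2) give, on every $\mathcal X^s$,
$$\|\mathcal F_kw\|\le|w|,\qquad \|H\mathcal F_kw-\mathcal F_k\mathcal L^{(N)}w\|\le\tau^N|w|.\tag{5.1}$$
Since $\mathrm H$ has real coefficients, every construction at $K$ has a complex conjugate at $-K$.

Let $\delta^\#\in H^{-2}(\mathbb T)$ be the delta function at $y_0$. Fix a real $\phi\in C_c^\infty(\mathbb R^2)$ with $\phi(0)=1$, and put
$$\phi_R(Z)=(2\pi)^{-2}\phi(Z)\int_{|\kappa|<R}e^{i\kappa\cdot Z}d\kappa .$$

**Lemma 5 (two valleys suffice).** For every $N$ and for $1\le R\le\varepsilon^{-1/2}$,
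$$\varepsilon^{-1}\mathsf P\delta_{y_0}=\sum_\pm\mathcal F_{\pm K}(\phi_R\otimes\delta^\#)+O(R^{-N}).\tag{5.2}$$
Moreover $\|\mathcal F_K(1-P)w\|\le\varepsilon|w|$.

*Proof.* We first claim that $\|\mathcal F_kw\|\le(\varepsilon/d_k)^N|w|$ whenever $d_k\ge\varepsilon$. Let $w'=(L(G,k)-E)^{-1}w$. By (2.2), $|w'|\le|w|/d_k$. By (5.1),
$$\mathcal F_kw=(H-E)\mathcal F_kw'-\mathcal F_k(\mathcal L^{(2N)}-L)w'+O(\varepsilon^N|w'|).$$
Both $(H-E)\mathsf P$ and $\mathcal L^{(2N)}-L$ are $O(\varepsilon)$, so the claim follows by induction on $N$. The same identity with $k=K$ and $w'=Sw$ proves the last assertion of the lemma.

Orthogonality of characters gives
$$\varepsilon\delta_{y_0}=(2\pi)^{-2}\int_{\mathbb R^2/\Lambda^*}\mathcal E_k(\phi\otimes\delta^\#)\,dk.$$
Apply $\varepsilon^{-2}\mathsf P$. The two discs $d_k<R\varepsilon$ give the sum in (5.2), because $\mathcal E_{k+\varepsilon\kappa}w=\mathcal E_k(e^{i\kappa\cdot Z}w)$. By the claim, the rest of the integral is $O(R^{2-N})$ for every $N$. ∎

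**Proof of Theorem 1(a).** Take $y_0=y_\varepsilon$ and $\mathsf H=(H-E(Y_\varepsilon))/\varepsilon$. Identify $\operatorname{Ran}P$ with $\mathbb C^2$. On $L^2(\mathbb R^2;\mathbb C^2)$ the map $\mathcal E_K$ is uniformly bounded. By the Riemann–Lebesgue lemma it is asymptotically isometric. It is also asymptotically orthogonal to its complex conjugate, because $2K\notin\Lambda^*$.

For Schwartz $\alpha$ put $w=\alpha-\varepsilon S\mathcal L_{\rm lin}\alpha$. By (4.2),
$$(\mathsf H-z)\mathcal E_Kw=\mathcal E_K(\mathcal D_Y-z)\alpha+o(1).$$
Essential self-adjointness now gives $f(\mathsf H)\mathcal E_K-\mathcal E_Kf(\mathcal D_Y)\to0$ strongly, for $f(t)=(t-z)^{-1}$ with $z\notin\mathbb R$. By Stone–Weierstrass the same holds for all $f\in C_0(\mathbb R)$.

Let $f$ be real and compactly supported, take $C_0$ large, and apply $f(\mathsf H)$ to (5.2). By Lemma 5 we may replace $\delta^\#$ by $P\delta^\#$, which tends to $\mathbf p$. For fixed $R$ this gives
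$$\varepsilon^{-1}\|f(\mathsf H)\delta_{y_0}\|=\sqrt2\,\|f(\mathcal D_Y)\phi_R\mathbf p\|+o(1)+O(R^{-1}).$$
As $R\to\infty$, $\phi_R\to\delta_0$ in $H^{-2}$ with fixed support. By ellipticity, $f(\mathcal D_Y)\phi_R\mathbf p\to f(\mathcal D_Y)\delta_0\mathbf p$ in $L^2$. ∎

**Proposition 6.** Theorem 1(c) holds. Moreover, in the setting of (4.4), suppose that $\lambda=E+\varepsilon s_n\omega+O(\tau^4)$ and that all coefficients of $\Delta_n$ below order $m\ge4$ are negligible. Then for small $\gamma>0$, locally uniformly in $Y$,
$$\rho\big(y_0,\{\lambda':\tau^{m-1}\le|\lambda'-\lambda|\le\gamma\varepsilon\}\big)=O(\varepsilon^\infty).$$

*Proof.* Let $J$ be the set of energies in question. For $\lambda'\in J$ put $z=(\lambda'-E)/\varepsilon$. We invert the block-diagonal form of $\mathcal L-\lambda'$ by truncated Neumann series.

- On $\ker P$ the leading part is $L-E$.
- For Theorem 1(c), the $P$-block is $\varepsilon(\mathcal D-z+O(\tau))$, and $\mathcal D-z$ is invertible.
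- For the second statement, the same is true on $\operatorname{Ran}(P-\Pi)$. The $\Pi$-block is $\lambda-\lambda'+\Delta_n$, with $|\lambda-\lambda'|\ge\tau^{m-1}$.

Each Neumann step gains a factor $\tau$, up to a power of $Q$. So there is an exponent $p$, independent of $N$, such that for every $N$ and $w\in\mathcal X^{-2}$ we obtain $w'$ with
$$\|\mathcal F_Kw'\|\le\varepsilon^{-p}|w|,\qquad \|(H-\lambda')\mathcal F_Kw'-\mathcal F_Kw\|\le\varepsilon^N|w|.$$

Split $J$ into $O(\varepsilon^{-N})$ disjoint pieces $J_i$ of diameter at most $\varepsilon^N$. Taking $\lambda'\in J_i$ gives $\|1_{J_i}(H)\mathcal F_Kw\|\le\varepsilon^{N-p}|w|$. Summing the squares,
$$\|1_J(H)\mathcal F_Kw\|\le\varepsilon^{N/2-p}|w|.$$
The same holds at $-K$.

The seminorms of $\phi_R$ grow polynomially in $R$. Choose $R=\varepsilon^{-\sigma}$, with $\sigma=\sigma(N)>0$ so small that $|\phi_R\otimes\delta^\#|=O(\varepsilon^{-1})$. The remainder in (5.2) is then $O(\varepsilon^\infty)$. Since $N$ is arbitrary, the proposition follows. ∎

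## 6. Flattening finitely many levels

### 6.1 The base profile

For $u=u(Y_1)$, formula (2.3) gives, at $u'=0$,
$$dE=-2c_E\,du_1',\qquad dK_2=\operatorname{Re}\mu\,du_2'-\operatorname{Im}\mu\,du_1'.$$
So $(E,K_2)$ are local coordinates for $u'$. Define $u_0$ by $u_0(0)=0$ and
$$E\equiv E_D,\qquad K_2'=2\beta\operatorname{Re}\mu\;v_F^2/v^2,\qquad K_2(0)=(K_0)_2 .$$
This ordinary differential equation has a solution near $[-2r,2r]$ for some $r>0$. There $B=K_2'\ne0$ and $\omega\equiv\omega_0$. Also $u_0=(0,\beta Y_1^2)+O(Y_1^3)$.

### 6.2 The effect of a corrugation

For a matrix $W$, the second-order shift of level $n$ under the perturbation $We^{i\xi x}+W^*e^{-i\xi x}$ is
$$\Sigma_n(W,\xi)=-\langle e^{i\xi x}We_n,S_ne^{i\xi x}We_n\rangle-\langle e^{-i\xi x}W^*e_n,S_ne^{-i\xi x}W^*e_n\rangle .$$
Let $R_\xi$ be the inverse of $\mathcal D-s_n\omega+\xi M_1$ as a formal series in $1/\xi$. As $\xi\to\infty$,
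$$\Sigma_n(W,\xi)\sim-\langle We_n,R_\xi We_n\rangle-\langle W^*e_n,R_{-\xi}W^*e_n\rangle .\tag{6.1}$$
To see this, take a Schwartz function $f$ and truncate $R_\xi f$ to $f_J$. Then $(\mathcal D-s_n\omega)e^{i\xi x}f_J=e^{i\xi x}f+O(\xi^{-J})$. Apply $S_n$ and use $\Pi_ne^{i\xi x}f_J=O(\xi^{-\infty})$.

Since $R_{\pm\xi}M_1e_n=\pm e_n/\xi$, adding a complex multiple of $M_1$ to $W$ changes the two terms of (6.1) by opposite amounts. Write $\Sigma_n^{\rm st}$ for the shift associated with $\mathcal D_{\rm st}$. If $W\equiv\sqrt b\,T^TW_{\rm st}T$ modulo $\mathbb CM_1$, Lemma 2 gives
$$\Sigma_n(W,\sqrt b\,\xi)=\frac{\omega_0}{\sqrt2}\,\Sigma_n^{\rm st}(W_{\rm st},\xi)+O(\xi^{-\infty}),\tag{6.2}$$
uniformly in $Y_1$. The main term on the right does not depend on $Y_1$.

**Lemma 7 (levels move independently).** Fix $n_*$. Regard the coefficients in the expansions of $\Sigma^{\rm st}_n(1,\xi)$ and $\Sigma^{\rm st}_n(1+i\sigma_3,\xi)$ as functions of $n\in\{-n_*,\dots,n_*\}$. Together with the constant function, they span $\mathbb R^{2n_*+1}$.

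*Proof.* Let $z=\sqrt2s_n$, and let $e$ be the corresponding unit eigenfunction of $\mathcal D_{\rm st}$. Put $\mathcal D_\xi=\mathcal D_{\rm st}+\xi\sigma_1$ and $\mathcal N=\mathcal D_{\rm st}^2-z^2$. As formal series,
$$R_\xi=(\mathcal D_\xi+z)\mathcal G,\qquad \mathcal G=\big(\xi^2+\xi(\mathfrak a+\mathfrak a^*)+\mathcal N\big)^{-1}.$$
The matrix $\sigma_2$ commutes with $\mathcal G$ and anticommutes with $\mathcal D_\xi$.

Expand $\mathcal G$ into words. A word with $j$ ladder operators and $j'$ factors $\mathcal N$ has coefficient $(-1)^{j+j'}\xi^{-2-j-2j'}$. It acts on a component of $e$ along a path of Hermite indices. Each $\mathcal N$ contributes twice the current displacement, which does not depend on $n$. Each pair of crossings of the same edge contributes $z^2$ plus a constant.

*Odd degrees.* Let $n\neq0$. We have
$$\langle e,R_\xi e\rangle=2z\langle e,\mathcal Ge\rangle+\xi\langle\sigma_1e,\mathcal Ge\rangle .$$
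The first term involves closed paths. The second involves paths between $|n|$ and $|n|-1$; the unpaired crossing, together with $\operatorname{sgn}n$, contributes $z$. So the series is even in $\xi$, and its $\xi^{-2-2k}$ coefficient is an odd polynomial in $z$ with top term
$$\Big[2\binom{2k}{k}-\binom{2k+1}{k}\Big]z^{2k+1}=\frac1{k+1}\binom{2k}{k}z^{2k+1}.$$
Thus $\Sigma_n^{\rm st}(1,\xi)\sim-2\langle e,R_\xi e\rangle$ supplies a polynomial of every odd degree.

*Even degrees.* Since $(\mathcal D_\xi+z)\sigma_2e=i\xi\sigma_3e$, we have
$$R_\xi\, i\sigma_3e=\xi^{-1}(1+2zR_\xi)\sigma_2e .$$
Also $R_\xi\sigma_2+\sigma_2R_\xi=2z\mathcal G\sigma_2$. Therefore
$$\operatorname{Re}\langle e,R_\xi\, i\sigma_3e\rangle=\xi^{-1}\big(\delta_{n0}+z^2(\mathsf g_{|n|}-\mathsf g_{|n|-1})\big),\tag{6.3}$$
where the last term is absent for $n=0$, and
$$\mathsf g_j=\big\langle h_j,(\xi^2+\xi(\mathfrak a+\mathfrak a^*)+\mathfrak a^*\mathfrak a-2j)^{-1}h_j\big\rangle.$$
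The series $\mathsf g_j$ is even in $\xi$. Its $\xi^{-2-2k}$ coefficient is a polynomial in $j$ with top term $\binom{2k}k(2j)^k$.

By (6.1), the part of $\Sigma^{\rm st}_n(1+i\sigma_3,\xi)$ that is odd in $\xi$ equals $-4$ times (6.3). Its $\xi^{-1}$ coefficient is $-4\delta_{n0}$. For $k\ge1$, its $\xi^{-3-2k}$ coefficient is a polynomial in $z$ of degree exactly $2k$.

We have found $\delta_{n0}$ and, on $n\ne0$, a polynomial of every positive degree. With the constant they span, because the values of $z$ are distinct. ∎

The term $\delta_{n0}/\xi$ is the mass generated by correlated scalar and gauge potentials, known in physics from [19, 13].

### 6.3 The construction

**Proposition 8.** For every $n_*$ and $m_*$ there are an admissible deformation $u(Y_1)$ on $|Y_1|<2r$ and real numbers $\lambda_n=E_D+\varepsilon s_n\omega_0+O(\varepsilon^2Q^C)$ with the following property. For $|n|\le n_*$, all coefficients of $\Delta_n$ below order $m_*$ are negligible.

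*Proof.* **Controls.** Choose $J$ so that the coefficients of $\xi^{-1},\dots,\xi^{-J}$ suffice in Lemma 7. Put $W_{{\rm st},l}=1$ for $1\le l\le J$, and $W_{{\rm st},l}=1+i\sigma_3$ for $J<l\le2J$.

The matrices $I,M_1,M_2$ span the symmetric matrices, and $(E,K_2)$ are coordinates for $u'$. So there are smooth variations $\mathbf w_l(Y_1)\in\mathbb C^2$ of $u'$ such that, in the notation of (4.3),
$$W[\mathbf w_l]\equiv\sqrt b\,T^TW_{{\rm st},l}T\pmod{\mathbb CM_1}.$$
There is also a real variation $\mathbf w_0(Y_1)$ with $dE[\mathbf w_0]=1$. Choose the phase by $\varphi'=\sqrt b$, and put
$$\mathbf c_l=2\operatorname{Re}\big(\mathbf w_le^{ilQ\varphi/\varepsilon}\big),\qquad \Sigma_{nl}(Y_1)=\Sigma_n\big(W[\mathbf w_l],\,lQ\sqrt b\big).$$

Consider the tempered matrix
$$\mathbf A:(a_1,\dots,a_{2J},f)\longmapsto\Big(\sum_l\Sigma_{nl}a_l+f\Big)_{|n|\le n_*}.$$
For $J$ distinct positive values of $l$, the Vandermonde matrix $(l^{-j})_{1\le j\le J}$ is invertible. By (6.2), each spanning vector from Lemma 7 is therefore, up to $O(1/Q)$, the image of a vector of norm $O(Q^J)$. So for large $Q$ the matrix $\mathbf A$ is onto. Its right inverse $\mathbf A^T(\mathbf A\mathbf A^T)^{-1}$ is tempered and has norm $O(Q^J)$.

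**Order four.** Start with $u_0$ and $\lambda=E_D+\varepsilon s_n\omega_0$. By (4.4) and Lemma 4, $\bar d_n=\tau^4t_n(Y_1)+O(\tau^5)$, with $t_n$ independent of $Q$. Now set
$$u'=u_0'+\tau^3\sum_lA_l\mathbf c_l+\tau^4f\,\mathbf w_0,\qquad \lambda_n=E_D+\varepsilon s_n\omega_0+\tau^4Q^{J+1}\sum_l\Sigma_{nl}(0).$$
Insert (4.3) into (4.4), use (3.3), and average over $\theta$. The linear oscillating terms have mean zero. In the quadratic term only opposite frequencies pair. So the $\tau^4$ coefficient of $\bar d_n$ becomes
$$t_n+\sum_lA_l^2\,\Sigma_{nl}(Y_1)+f-Q^{J+1}\sum_l\Sigma_{nl}(0).$$
Write $A_l^2=Q^{J+1}+a_l$. This coefficient vanishes if
$$\mathbf A(a,f)=\Big(-t_n-Q^{J+1}\sum_l\big(\Sigma_{nl}(Y_1)-\Sigma_{nl}(0)\big)\Big)_{|n|\le n_*}.$$
By (6.2) the right side is $O(1)$. Hence there is a tempered solution with $a_l=O(Q^J)$. Then $A_l^2>0$ for large $Q$, and both $A_l$ and $1/A_l$ are tempered.

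**Higher orders.** Suppose $\bar d_n=O(\tau^m)$ for all $|n|\le n_*$, with $m\ge5$. By Lemma 4(b), the leading coefficients are real tempered functions $t_{n,m}(Y_1)$. Add to $u'$ the term
$$\tau^{m-1}\sum_l\frac{a_{l,m}}{2A_l}\,\mathbf c_l+\tau^mf_m\mathbf w_0 .$$
In (4.4) the remainder $\mathcal R$ changes by $O(\tau^{m+1})$. The new corrugation pairs with itself only at order $\tau^{2m-4}$, which is also $O(\tau^{m+1})$. Its pairing with the leading corrugation and the smooth term change $\bar d_n$ by
$$\tau^m\Big(\sum_l\Sigma_{nl}a_{l,m}+f_m\Big)+O(\tau^{m+1}).$$
Choose $(a_{\cdot,m},f_m)$ with the right inverse of $\mathbf A$ so that this cancels $t_{n,m}$.

After finitely many steps $\bar d_n=O(\tau^{m_*})$. The coefficients of $d_n-\bar d_n$ are negligible by Lemma 4(b). ∎

## 7. Proofs of Theorems 2 and 3

### Proof of Theorem 2

We first extend the deformation to the plane. Replace $u_0'(Y_1)$ by $u_0'(\vartheta(Y_1))$. Here $\vartheta$ is smooth, monotone, equal to the identity on $[-r,r]$, constant on each side for $|Y_1|\ge2r$, and has range only slightly larger than $[-r,r]$. Cut off the corrections of Proposition 8 just outside $[-r,r]$. The result is admissible on $\mathbb R^2$, with $E\equiv E_D$. For now, fix $n_*$ and $m_*$ large in terms of $C$, $n$ and $N$.

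**(a)** The first estimate is Proposition 6. The second follows from the first and from Theorem 1(a,b). Uniformity follows by passing to convergent subsequences, since $m_n$ is continuous.

**(c)** Let $\alpha\in\operatorname{Ran}\Pi_n$ be Schwartz. Put $\psi=\mathcal E_KU\alpha$, with $U$ truncated at high order. By (4.2) and Proposition 8,
$$\|\psi-\mathcal E_K\alpha\|=o(1),\qquad \|(H-\lambda_n)\psi\|=O(\tau^{m_*-1}).\tag{7.1}$$
The spectral theorem gives (c) for this $\alpha$. For the wave group use $|\sqrt\lambda-\sqrt{\lambda_n}|\le|\lambda-\lambda_n|/\sqrt{\lambda_n}$. General $\alpha$ is treated after the diagonal argument.

**(b)** The set $\pm K_2(\{|Y_1|\ge r\})$ consists of four intervals, which we can make as short as we like. Choose a compact interval $\mathcal I\subset K_2((-r,r))$ that avoids them modulo $2\pi/\ell$. The same avoidance then holds with some $r'<r$ in place of $r$.

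Define
$$\mathcal Z_q\psi=\sum_{j\in\mathbb Z}e^{ijq\ell}\psi(\cdot-(0,j\ell)).$$
This map intertwines $\mathrm H$ with $H(q)$. On the range of $\mathcal E_k$ it costs at most a factor $O(\varepsilon^{-2})$. So Lemma 5 and Proposition 6 hold for $H(q)$, with $\mathcal Z_q\mathcal E_k$ in place of $\mathcal E_k$, up to this harmless factor.

Enlarge $\mathcal W$ slightly to an open interval, and let $J=\mathcal W\setminus\bigcup_jI_j$. We show that $1_J(H(q))=0$ by considering three regions.

- For $|Y_1|\le r'$, the local density of states of $H(q)$ in $J$ is $O(\varepsilon^\infty)$ by Proposition 6.
- For $r'\le|Y_1|\le3r$, the numbers $q\mp K_2$ stay away from $(2\pi/\ell)\mathbb Z$. Summation by parts in $j$ shows that $\mathcal Z_q\mathcal E_{\pm K}w=O(\varepsilon^{N'}|w|)$ for every $N'$. So (5.2) gives the same bound here.
- For $|Y_1|\ge2r$ the medium is periodic. By (2.2), $\|(H(q)-E_D)f\|\ge c\|f\|$ for $f$ supported there.

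Suppose $f\in\operatorname{Ran}1_J(H(q))$ is a unit vector. The first two points show that its norm on $|Y_1|\le3r$ is $O(\varepsilon^\infty)$. Apply the third to $f$ times a cutoff in $Y_1$, whose commutator with $\mathrm H$ is $O(\varepsilon^2)$. This shows that the norm of $f$ on $|Y_1|\ge3r$ is $O(\varepsilon)$. We have a contradiction, and the inclusion in (b) follows.

For the existence of spectrum, choose $Y_1$ with $K_2(Y_1)=q$. Take $\alpha=e_n(x)\hat\alpha(\eta)$ with $\hat\alpha(0)\neq0$, and let $\psi$ be as in (7.1). The sum defining $\mathcal Z_q\psi$ is a Riemann sum with leading term $\ell^{-1}e^{iK\cdot(y-y_0)}\int\alpha\,dZ_2\neq0$. Hence
$$\|\mathcal Z_q\psi\|\asymp\varepsilon^{-1/2},\qquad \|(H(q)-\lambda_n)\mathcal Z_q\psi\|=O(\varepsilon^{-2}\tau^{m_*-1}).$$
So $\sigma(H(q))$ meets $I_n$.

**Diagonal argument.** The objects $r$, $u_0$ and $\mathcal I$ do not depend on $n_*$ or $m_*$. Fix an orthonormal basis of Schwartz eigenfunctions of $\mathcal D_0$, ordered so that the first $N$ belong to levels $|n|\le N$.

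For each $N$, perform the construction with $n_*=N$ and $m_*=2N+10$. Choose $\varepsilon_N\downarrow0$ such that, for $\varepsilon<\varepsilon_N$, all the assertions hold in the following finite form:

- the parameters are $|n|\le N$, $C=s_N\omega_0$ and $\gamma=1/N$, with implied constants at most 1;
- $Y$ lies in the $N$-th set of a compact exhaustion of $\Omega$;
- each $O(\varepsilon^\infty)$ term is at most $\varepsilon^N$, and each $o(1)$ term is at most $1/N$;
- (c) holds, with error at most $1/N$, for the first $N$ basis vectors.

Use the $N$-th construction when $\varepsilon_{N+1}\le\varepsilon<\varepsilon_N$, and put $\lambda_n=E_D+\varepsilon s_n\omega_0$ for $|n|>N$. This single family satisfies (a) and (b), and it satisfies (c) on every basis vector. All operators in (c) are uniformly bounded, so (c) holds for every $\alpha\in L^2$. ∎

### Proof of Theorem 3

Take $\lambda=E_*$ and use no corrugations. By (4.4), $\Delta_0=O(\tau^4)$. Suppose $\Delta_0=O(\tau^m)$ near $\mathcal K$, with $m\geq4$. By Lemma 4(a), its leading coefficient is $t(Y)\Pi_0$ with $t$ real.

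Add $\tau^m(f,0)$ to $u$. By (4.3), (4.4) and (3.3), this changes $t$ by $X\cdot\nabla f$, where the vector field $X$ is defined by $X\cdot\nabla f=dE[\nabla(f,0)]$. By (2.3), $X$ is close to $(-2c_E,0)$.

Extend $X$ from a neighbourhood of $\mathcal K$ to a bounded field on the plane with $X_1\le-c_E$, and extend $t$ smoothly. Every flow line crosses $\{Y_1=0\}$ exactly once, so $X\cdot\nabla f=-t$ has a smooth solution. Cut $f$ off inside $\Omega$. Then $\Delta_0=O(\tau^{m+1})$ on a smaller neighbourhood of $\mathcal K$. Induction, Proposition 6, Theorem 1 and the diagonal argument give the two estimates.

For the last assertion, let $\mathbf v=(2Y_1Y_2,Y_1^2-Y_2^2)$ and seek $u_0=\beta\mathbf v+(f,0)$. By (2.3), the equation $E=E_D$ can be solved for $\partial_1f$. This gives a Hamilton–Jacobi equation, which we solve with $f=0$ on $Y_1=0$.

At $\beta=0$ the solution is $f=0$ and the characteristics are parallel lines. For small $\beta$, the method of characteristics therefore gives a solution near $\overline\Omega$ that depends smoothly on $\beta$. Since $\operatorname{div}\mathbf v=0$, we have $f=O(\beta^2)$. Finally, (2.3) gives $B=8\beta\operatorname{Re}\mu+O(\beta^2)\neq0$. ∎

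## 8. The hypotheses can be satisfied

For $a=1$, conditions (H1) and (H2) hold for honeycomb potentials in the strong-binding regime, by Fefferman, Lee-Thorp and Weinstein [8]. See also [1], where (H2) appears as the omnidirectional no-fold condition. Both conditions are stable under small honeycomb perturbations.

**Proposition 9.** Let $a=1$. Any potential $V$ satisfying (H1) and (H2) is a $C^\infty$ limit of potentials satisfying (H1), (H2) and (H3).

*Proof.* Work in the space of $K_0$-quasiperiodic functions with rotation eigenvalue $e^{2\pi i/3}$. For $\psi=\sum c_ke^{ik\cdot y}$ put $\mathfrak q(\psi)=\sum c_k^2\,k\otimes k$. Condition (H3) says that $\mathfrak q(e^{iK_0\cdot y}\Phi)\neq0$.

Let $\mathsf R$ be rotation by $2\pi/3$. Each eigenspace of $-\Delta$ has an orthonormal basis $\psi_o$, indexed by the orbits $o=\{k,\mathsf Rk,\mathsf R^2k\}$ in $K_0+\Lambda^*$ that lie on one circle. The three tensors $\mathsf R^jk\otimes\mathsf R^jk$ are linearly independent, so $\mathfrak q(\psi_o)\neq0$.

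Call a honeycomb potential *good* for this eigenspace if its compression has simple eigenvalues and $\mathfrak q\ne0$ on each eigenvector. Consider
$$\sum_ow_o\sum_{j=0}^22\cos\big(\mathsf R^j(k-\mathsf Rk)\cdot y\big).$$
Two points of the circle at distance $\sqrt3|k|$ lie in the same orbit, and $-k\notin K_0+\Lambda^*$. So the compression of this potential is $\operatorname{diag}(-w_o)$, and the potential is good when the $w_o$ are distinct.

Good potentials form an open set. It is dense, by analytic perturbation along segments ending at this example. By Baire's theorem, some smooth honeycomb potential $V_1$ is good for all eigenspaces at once.

Consider the path $tV_1+t^2(V-V_1)$ for $0\le t\le1$. By Kato–Rellich theory [9], the Dirac eigenfunction at $t=1$ continues to a real-analytic eigenfunction $\psi(t)$. The vector $\psi(0)$ is an eigenvector of a compression of $V_1$, so $\mathfrak q(\psi(0))\neq0$. Hence the zeros of $\mathfrak q(\psi(t))$ are isolated, and (H3) holds for all $t<1$ close to 1. ∎

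## References

1. P. Amenoagbadji, M. I. Weinstein, *Continuum honeycomb Schrödinger operators with incommensurate line defects*, arXiv:2604.16712.
2. M. Barsukova et al., *Direct observation of Landau levels in silicon photonic crystals*, arXiv:2306.04011.
3. G. Bal, P. Cazeaux, D. Massatt, S. Quinn, *Macroscopic approximation of tight-binding models near spectral degeneracies and validity for wave packet propagation*, arXiv:2602.08073. See also [6].
4. P. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973).
5. H. Cornean, B. Helffer, R. Purice, *Spectral analysis near a Dirac type crossing in a weak non-constant magnetic field*, arXiv:2005.08699.
6. G. Bal, P. Cazeaux, D. Massatt, S. Quinn, *Effective Hamiltonians and asymptotic band coupling*, arXiv:2611.28328.
7. C. Fefferman, M. I. Weinstein, *Honeycomb lattice potentials and Dirac points*, J. Amer. Math. Soc. 25 (2012).
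8. C. Fefferman, J. Lee-Thorp, M. I. Weinstein, *Honeycomb Schrödinger operators in the strong binding regime*, Comm. Pure Appl. Math. 71 (2018).
9. T. Kato, *Perturbation Theory for Linear Operators*, Springer, Chapter VII.
10. J. Guglielmon, M. C. Rechtsman, M. I. Weinstein, *Landau levels in strained two-dimensional photonic crystals*, Phys. Rev. A 103 (2021), 013505.
11. F. Guinea, M. Katsnelson, A. Geim, *Energy gaps and a zero-field quantum Hall effect in graphene by strain engineering*, Nature Physics 6 (2010).
12. X. Li, M. I. Weinstein, *Pseudo-magnetism in a strained discrete honeycomb lattice*, as cited in [20].
13. T. Low, F. Guinea, M. Katsnelson, *Gaps tunable by electrostatic gates in strained graphene*, Phys. Rev. B 83 (2011).
14. G. Lu, S. Iwamoto, *Intrinsic radial Landau rainbow in triaxial strained photonic crystal*, arXiv:2608.25260.
15. V. Lukose, R. Shankar, G. Baskaran, *Novel electric field effects on Landau levels in graphene*, Phys. Rev. Lett. 98 (2007).
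16. X. Ma, G. Marinescu, *Toeplitz operators on symplectic manifolds*, J. Geom. Anal. 18 (2008).
17. L. Meng, *Approximate eigenfunctions for some aperiodic crystals*, arXiv:2607.08320.
18. M. Shubin, *Pseudodifferential Operators and Spectral Theory*, Springer, Chapter IV.
19. I. Snyman, *Gapped state of a carbon monolayer in periodic magnetic and electric fields*, Phys. Rev. B 80 (2009).
20. C. Zhang, B. Miao, Y. Zhu, *Pseudo-magnetic fields and effective dynamics in strained honeycomb structures*, arXiv:2511.15152.
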